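\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{\delta_q}
\newcommand{\dH}{\delta_{\mathrm{Haus}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[The Price of Privacy for Floating Bodies]{The Price of Privacy for Floating Bodies:\\ Optimal Rates for H\"older Queries}
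\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Eliezer, Mikulincer and Zadik showed that every $M$-dimensional H\"older statistic of the floating body of an admissible distribution on $\RR^d$ can be estimated with polynomially many samples under pure $\eps$-differential privacy. We determine the minimax sample complexity of their problem. Let $\tau$ be the target accuracy in units of probability mass. For $d\ge\log(1/\tau)$ the answer is, up to logarithmic factors,
\[
\frac{d}{\tau^2}+\frac{\min\{M,\ d\sqrt M,\ d^2/\tau\}}{\eps\tau},
\]
for every H\"older exponent and every norm on $\RR^M$. We also find the exact exponents in each fixed dimension, where they are different. In particular, learning the whole floating body privately in high dimension takes $\tilde\Theta(d^2/(\eps\tau^2))$ samples for $\eps\le1$, a factor $d/\eps$ more than without privacy.
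\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Describing the central region of a multivariate distribution, without exposing any individual sample, is a basic task of private statistics. Fix $q\in(1/2,1)$. For a law $P$ on $\RR^d$ and $\theta\in\Sph$, let $Q_P(\theta)=\inf\{t:P(\ip X\theta\le t)\ge q\}$ be the quantile in direction $\theta$. The \emph{floating body} of $P$ is
\[
F(P)=\bigcap_{\theta\in\Sph}\{z\in\RR^d:\ip z\theta\le Q_P(\theta)\}.
\]
We study how many samples are needed to estimate functions of $F(P)$ under the following constraint, in which $d_H$ is the Hamming distance.

\begin{definition}[$\eps$-DP]
An algorithm $\mathcal A$ is $\eps$-differentially private if $\PP(\mathcal A(x)\in E)\le e^{\eps d_H(x,y)}\PP(\mathcal A(y)\in E)$ for all datasets $x,y\in(\RR^d)^n$ and all events $E$.
\end{definition}

Ben-Eliezer, Mikulincer and Zadik \cite{BMZ} posed this problem for \emph{admissible} laws, whose marginals have density at least $L$ near their quantiles. They built on the non-private analysis of \cite{AR} and the one-dimensional results of \cite{TVZ}. Their main theorem concerns a query $f$ with values in $\ell_p^M$ that is $h$-H\"older, with constant $K$, in the quantiles. For a target error $\alpha$, write $\tau\asymp L(\alpha/K)^{1/h}$. At constant failure probability, and for queries involving all directions, the leading terms of their bound are
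\begin{equation}\label{eq:old}
\tilde O\Big(\frac d{\tau^2}+\frac{d\,(M/\eps)^{1/h}}{\tau}\Big).
\end{equation}

\subsection{Our Contributions}
We replace \eqref{eq:old} by matching upper and lower bounds. The formal statements are in Section~\ref{sec:main}.

\para{High dimensions.} The cost of privacy has three regimes. It is linear in $M$ up to $M=d^2$, grows like $\sqrt M$ up to $M=d^2/\tau^2$, and then stops growing.

\begin{theorem}[informal]\label{thm:inf1}
Every H\"older query with values in an $M$-dimensional normed space has an $\eps$-DP estimator using
\[
\tilde O\Big(\frac d{\tau^2}+\frac{\min\{M,\ d\sqrt M,\ d^2/\tau\}}{\eps\tau}\Big)
\]
samples. If $d\ge\log(1/\tau)$, this is optimal up to logarithmic factors for every $M$, $\eps$, $h$ and every norm.
\end{theorem}

\para{Fixed dimension.} For smaller $d$, the gap between our two bounds is $\tau^{-O(1/d)}$. This is subpolynomial whenever $d\to\infty$. For fixed $d$ we close the gap by using the convexity of $F(P)$.

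\begin{theorem}[informal]\label{thm:inf2}
For fixed $d\ge3$ and fixed $L$, the minimax sample complexity is
\[
\tilde\Theta\Big(\frac1{\tau^2}+\frac1{\eps\tau}\min\Big\{M^{\frac{d-2}{2d-2}},\ \tau^{-\frac{d-2}{\max\{d,4\}}}\Big\}\Big).
\]
The same holds for $d=2$ up to a factor $\tau^{-o(1)}$.
\end{theorem}

\subsection{Further Comparison with Earlier Work}
Two lines of work after \cite{BMZ} already improve \eqref{eq:old} by routine reductions. The transformations from robustness to privacy \cite{AUZ,HKMN} give a privacy cost of $\tilde O(M/(\eps\tau))$. The square-root rate for releasing linear queries was proved by Fitzsimons \cite{Fit} and made efficient by Zou \cite{Zou}. Applied to a net of halfspaces, it gives $\tilde O(d^2/(\eps\tau^2))$. We do not claim these two branches of the upper bound as new. Their minimum is the best earlier bound we know.

Theorem~\ref{thm:inf1} improves on that minimum throughout $d^2\ll M\ll d^2/\tau^2$, by as much as $\tau^{-1/2}$, and shows that no further polynomial gain is possible. Three analogous regimes occur for \emph{linear} queries under Euclidean error \cite{Nik}. Here the query is nonlinear and the norm is arbitrary.

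We know of no earlier lower bounds for this problem beyond those inherited from one-dimensional or parametric models. Lower bounds for halfspace counting, such as \cite{MN}, do not transfer directly, because the floating body does not determine the masses of most halfspaces. Private approximation of depth regions in low dimension was studied for worst-case data in \cite{GS}.

\subsection{General Approach}
The upper bounds reduce estimation to selecting one of $N$ candidate answers. The exponential mechanism \cite{MT} pays $\log N$ for this. We pay about $d\sqrt{\log N}$, in two steps.
\begin{enumerate}
\item We run the exponential mechanism at a temperature too low to be private. It is still stable under changes to the data that barely move the mass of any halfspace.
\item We enlarge the set of tolerated changes in $O(\log\log(1/\tau))$ rounds, until it contains all changes. Each round replaces the output probabilities by a distance-penalized envelope.
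\end{enumerate}
The envelope, and its analysis through sparse approximations of Hamming balls, come from \cite{Fit}, with precursors in \cite{BCSZ,BLR}. There it is applied once, using the explicit likelihood of multiplicative weights. By iterating it through a scale of metrics we need only covering numbers, so nonlinear queries are allowed.

The lower bounds use the packing method \cite{HT}. The work lies in constructing many admissible laws that are close in total variation but have well separated floating bodies.

\subsection{Future Directions}
Our bounds leave logarithmic gaps, and subpolynomial ones when $d=2$ or $1\ll d\ll\log(1/\tau)$. They are minimax over queries, so a particular query such as the Steiner point may be easier. As in \cite{BMZ}, the estimators are not computationally efficient.

\section{Preliminaries}\label{sec:prelim}
\subsection{Admissible Distributions}
Fix positive parameters $R_{\max},R_{\min},r,L,B$, a privacy level $\eps>0$, a failure probability $\beta\in(0,1/10]$, and a \emph{resolution} $0<\eta\le\min\{r,R_{\min}/4\}$. Put
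\[
\tau=L\eta,\qquad \Lambda=\log\frac{B+R_{\max}}{\eta\tau}.
\]

\begin{definition}\label{def:adm}
The class $\cP$ of admissible laws consists of those $P$ for which
\begin{enumerate}
\item $|Q_P(\theta)|\le R_{\max}$ for all $\theta\in\Sph$;
\item $F(P)$ contains a ball of radius $R_{\min}$;
\item each marginal $\ip X\theta$ has a density, which is at least $L$ within distance $r$ of $Q_P(\theta)$;
\item $P(\|X\|_2>B)\le\tau^2/16$.
\end{enumerate}
\end{definition}

These are the assumptions of \cite{BMZ}, with the last one made quantitative. There, $m$ samples have norms at most $\mathrm{poly}(m,d)$ with high probability. Taking $m=\lceil16/\tau^2\rceil$ gives (4) with $B=\mathrm{poly}(d/\tau)$. We assume that $\cP$ is nonempty, so $\tau\le1/2$ and $\Lambda\ge\log(4/\tau)$.

\subsection{Useful Distances}
For $A\subseteq\Sph$ let $\qd(P,P';A)=\sup_{\theta\in A}|Q_P(\theta)-Q_{P'}(\theta)|$. We omit $A$ when it is the whole sphere. The Hausdorff distance of convex bodies is $\dH(F,F')=\sup_{\theta\in\Sph}|h_F(\theta)-h_{F'}(\theta)|$, where $h_F$ is the support function. The next lemma is a version of \cite[Lemma 5]{Bru}.

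\begin{lemma}\label{lem:haus}
Suppose that $F(P)$ contains the ball of radius $\varrho$ about $c$ and lies in a ball of radius $R$. If $\qd(P,P')\le\delta<\varrho$, then
\[
(1-\delta/\varrho)(F(P)-c)\subseteq F(P')-c\subseteq(1+\delta/\varrho)(F(P)-c).
\]
In particular $\dH(F(P),F(P'))\le2R\delta/\varrho$.
\end{lemma}
\begin{proof}
We have $Q_P(\theta)-\ip c\theta\ge\varrho$. Hence the ratio of $Q_{P'}(\theta)-\ip c\theta$ to this quantity lies in $[1-\delta/\varrho,1+\delta/\varrho]$.
\end{proof}

For a signed measure $\omega$ let $\|\omega\|_A=\sup_{\theta\in A,\,t\in\RR}|\omega\{z:\ip z\theta\le t\}|$, and put $v=\min\{d,\log_2(2|A|)\}$. We use the standard uniform law of large numbers (see \cite[Section 8.3]{Ver}). For any law $\mu$, with probability at least $1-\beta$ the empirical law $\mu_m$ of $m$ samples satisfies
\begin{equation}\label{eq:vc}
\|\mu_m-\mu\|_A\le C\sqrt{(v+\log(1/\beta))/m}.
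\end{equation}

\section{Optimal Rates for H\"older Queries}\label{sec:main}
\para{Approximate H\"older queries.} Let $\|\cdot\|$ be any norm on $\RR^M$, let $h\in(0,1]$, and let $K>0$.

\begin{definition}[\cite{BMZ}]\label{def:holder}
A map $f$ from convex bodies to $\RR^M$ is an approximate $h$-H\"older query with constant $K$, or simply a \emph{query}, if
\[
\|f(F(P))-f(F(P'))\|\le K\qd(P,P')^h
\]
for all laws $P,P'$, admissible or not, such that $\qd(P,P')\le R_{\min}/4$ and $F(P)$ contains a ball of radius $R_{\min}/2$ and lies in the ball of radius $R_{\max}+r$ about $0$.
\end{definition}

This includes maps that are H\"older for $\qd(\cdot,\cdot\,;A)$ with a smaller set $A$. An algorithm \emph{answers} $f$ with $n$ samples if it is $\eps$-DP and, for each $P\in\cP$, its output on $n$ samples from $P$ is within $\alpha$ of $f(F(P))$ with probability at least $1-\beta$. In this section the resolution is
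\[
\eta=\min\{(\alpha/2K)^{1/h},\ r,\ R_{\min}/4\}.
\]

\para{The main result.}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every query can be answered with any number of samples
\[
n\ge C\Big(\frac{d+\log(1/\beta)}{\tau^2}+\frac{\Lambda^4\min\{M,\,d\sqrt M,\,d^2/\tau\}+\log(1/\beta)}{\eps\tau}\Big).
\]
\end{theorem}

Let $\Phi$ be the standard normal distribution function and $z_q=\Phi^{-1}(q)$. For the lower bounds we fix the radii and take
\begin{equation}\label{eq:std}
r=R_{\min}=z_q/4,\qquad R_{\max}=2z_q,\qquad 0<L\le\Phi'(3z_q)/2,\qquad B\ge d\tau^{-4}.
\end{equation}

\begin{theorem}\label{thm:lower}
There is $c=c(q,h)>0$ with the following property. Assume \eqref{eq:std}, let $w=\lceil2\tau^{-16/d}\log_2(4/\tau^2)\rceil$, and suppose that $\eta\le cw^{-10}$. Then for every $M\ge1$ and every norm on $\RR^M$, some query cannot be answered unless
\[
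n\ge c\Big(\frac{w^{-4}d+\log(1/\beta)}{\tau^2}+\frac{w^{-3}\min\{M,\,d\sqrt M,\,d^2/\tau\}+\log(1/\beta)}{\eps\tau}\Big).
\]
\end{theorem}

Note that $w=O(\log(1/\tau))$ when $d\ge\log(1/\tau)$. For fixed $L$ and any $d\ge200$, the hypothesis on $\eta$ holds as soon as $\eta$ is small.

\begin{theorem}\label{thm:fixed}
Fix $d\ge2$, $q$, $h$, $r$, $R_{\min}$ and $R_{\max}$. Let $C$ be large enough and $\eta$ small enough in terms of these. Put
\[
b_*=\min\{M^{1/(d-1)},\ \eta^{-1/2},\ \tau^{-2/d}\},\qquad
n_*=\frac{\log(1/\beta)}{\tau^2}+\frac{b_*^{d/2-1}+\log(1/\beta)}{\eps\tau}.
\]
Every query can be answered with $\Lambda^Cn_*$ samples if $d\ge3$, and with $e^{C\sqrt\Lambda}n_*$ samples if $d=2$. Under \eqref{eq:std}, for every norm on $\RR^M$, some query requires $n_*/\log^C(1/\tau)$ samples.
\end{theorem}

\section{Applications}
In this section $q$, $L$ and the radii are fixed, $\eps\le1$, and $B=\mathrm{poly}(d/\alpha)$. The success probability is $0.9$ unless stated otherwise.

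\para{The whole floating body.}
\begin{corollary}\label{cor:body}
With $\tilde O(d^2/(\eps\alpha^2))$ samples one can privately output $\hat P\in\cP$ with $\qd(P,\hat P)\le\alpha$. Under \eqref{eq:std} and for small $\alpha$, the sample complexity of privately estimating $F(P)$ to Hausdorff distance $\alpha$ is
\[
\tilde\Theta\Big(\frac{d^2}{\eps\alpha^2}\Big)\ \text{ if }d\ge\log\frac1\alpha,\qquad
\tilde\Theta\Big(\frac1{\alpha^2}+\frac1{\eps\,\alpha^{1+(d-2)/\max\{d,4\}}}\Big)\ \text{ if $d\ge3$ is fixed}.
\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:class} below with singleton classes, followed by Lemma~\ref{lem:haus}. In fixed dimension, use the classes of small Hausdorff diameter in Section~\ref{sec:fixed}. The lower bounds follow from the packings of Section~\ref{sec:lower}, which consist of Hausdorff-separated floating bodies.
\end{proof}

\para{Simultaneous estimation of quantiles.}
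\begin{corollary}
The quantiles in $M$ given directions can be privately estimated to error $\alpha$ with $\tilde O\big(\alpha^{-2}+\min\{M,\sqrt{dM},d/\alpha\}/(\eps\alpha)\big)$ samples.
\end{corollary}
\begin{proof}
Classify laws by their $M$ quantiles, rounded to multiples of $\alpha$. Apply Proposition~\ref{prop:class} with $\eta\le\alpha/2$ and $v\le\log_2(2M)$.
\end{proof}

\para{Private sampling.} Take $\hat P$ as in Corollary~\ref{cor:body}, with $\beta=\alpha$. On the success event, Lemma~\ref{lem:haus} and a comparison of volumes show that the uniform laws on $F(P)$ and $F(\hat P)$ are within $2d\alpha/R_{\min}$ in total variation. Both bodies always lie in the ball of radius $R_{\max}$. So $\tilde O(d^2/(\eps\alpha^2))$ samples suffice to produce arbitrarily many points, each with a law within $\frac1dW_2^2=O(\alpha)$ of the uniform law on $F(P)$. The bound of \cite{BMZ} for one such point is $\tilde O(d^2\alpha^{-14}+d^4\eps^{-2}\alpha^{-8})$, under an extra assumption on the Steiner point.

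\section{Proof of the Main Result: Theorem \ref{thm:main}}\label{sec:upper}
\para{Organization.} We first bound the range of a query. We then prove the selection result and reduce estimation to it.

\subsection{The Range of a Query}
\begin{lemma}\label{lem:range}
Let $f$ be a query, let $P,P'\in\cP$, and put $\delta=\dH(F(P),F(P'))$. For every integer $m>4\delta/R_{\min}$,
\[
\|f(F(P))-f(F(P'))\|\le mK(\delta/m)^h.
\]
\end{lemma}
\begin{proof}
Given a polytope $T$, spread mass $2q-1$ evenly on its vertices. Put the remaining mass $2(1-q)$ on a spherical Gaussian centered in $T$. The halfspace $\{\ip z\theta\le t\}$ has mass at least $q$ when $t=h_T(\theta)$. When $t<h_T(\theta)$ it misses a vertex, so its mass is below $q$ if the variance is large enough. The quantile function of this law is therefore $h_T$, and its floating body is $T$.

Consider the polytopes that satisfy the two ball conditions of Definition~\ref{def:holder}. We have shown that $\|f(T)-f(T')\|\le K\dH(T,T')^h$ for such polytopes whenever $\dH(T,T')\le R_{\min}/4$. This class is closed under the interpolation $(1-u)T+uT'$. Taking $m$ equal steps proves the claimed inequality for it.

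By \eqref{eq:vc} and condition (3), $P$ is a $\qd$-limit of finitely supported laws $P_k$. Each $F(P_k)$ is a polytope, being the intersection of the convex hulls of the subsets of the support with mass at least $q$. By Lemma~\ref{lem:haus}, these polytopes converge to $F(P)$ and eventually satisfy the ball conditions. By Definition~\ref{def:holder}, $f(F(P_k))\to f(F(P))$. Do the same for $P'$ and pass to the limit.
\end{proof}

\subsection{Private Selection by Iterated Envelopes}
\begin{proposition}\label{prop:select}
Let $\cU$ be finite and let $\rho\le d_H$ be a pseudometric on $\cU^n$. Let $s_1,\dots,s_N:\cU^n\to\RR$ be $1$-Lipschitz for $\rho$. Let $S>0$, let $0<\gamma_0\le\dots\le\gamma_I=1$ with $I\ge0$, and let $\cE_0,\dots,\cE_{I-1}\ge1$. Suppose that for each $i<I$ and $t\ge S/\gamma_{i+1}$, every Hamming ball of radius $t$ is a union of at most $e^{\cE_i}$ sets of $\rho$-diameter at most $2\gamma_it$. If
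\begin{equation}\label{eq:budget}
\eps S\ge4\cdot6^I\max\Big\{\gamma_0\log(2N),\ \max_{i<I}\gamma_{i+1}\cE_i\Big\}+6\log(1/\beta),
\end{equation}
then there is an $\eps$-DP algorithm whose output $J$ on any input $x$ satisfies $s_J(x)\le\min_js_j(x)+2(I+1)S$ with probability at least $1-\beta$.
\end{proposition}
\begin{proof}
The functions $\bar s_j=(s_j-\min_ks_k)/2$ are $1$-Lipschitz for $\rho$, and $\min_j\bar s_j=0$. Put
\[
d_i=\max\{d_H,\rho/\gamma_i\},\qquad\lambda_i=6^{i-I}\eps.
\]
For $i=0,\dots,I$ we construct probability vectors $\pi^i(x)$ on $[N]$ such that, for all $x,y,j$,
\begin{enumerate}
\item[(a)] $\pi^i_j(x)\le e^{\lambda_id_i(x,y)}\pi^i_j(y)$;
\item[(b)] $\pi^i(x)$ gives mass at most $1/2$ to $\{j:\bar s_j(x)>(i+1)S\}$, and at most $\beta$ if $i=I$.
\end{enumerate}
Since $d_I=d_H$, sampling from $\pi^I(x)$ then proves the proposition.

Let $\pi_j^0(x)$ be proportional to $\exp(-\lambda_0\bar s_j(x)/(2\gamma_0))$. Property (a) holds because $\rho\le\gamma_0d_0$. The mass in (b) is at most $N\exp(-\lambda_0S/(2\gamma_0))$, which is small enough by \eqref{eq:budget}.

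Given $\pi^i$ with $i<I$, define
\[
g_j(x)=\max_{y\in\cU^n}\ \pi_j^i(y)\,\mathbf 1\{\bar s_j(y)\le(i+1)S\}\,e^{-3\lambda_id_{i+1}(x,y)},\qquad
\pi^{i+1}_j(x)=\frac{g_j(x)}{\sum_kg_k(x)}.
\]
Taking $y=x$ shows that the denominator is at least $1/2$. When $x$ is replaced by $x'$, the numerator and denominator each change by a factor of at most $e^{3\lambda_id_{i+1}(x,x')}$. This gives (a).

For (b), let $t_0=S/\gamma_{i+1}$ and $t\ge t_0$. The Hamming ball of radius $t$ about $x$ is a union of at most $e^{\cE_i}$ sets of $d_i$-diameter at most $2t$. Comparing, by (a), with one point of each set gives
\begin{equation}\label{eq:ball}
\sum_j\ \max_{y:\,d_H(x,y)\le t}\pi^i_j(y)\le e^{\cE_i+2\lambda_it}.
\end{equation}
Suppose that $\bar s_j(x)>(i+2)S$. Every $y$ contributing to $g_j(x)$ has $\rho(x,y)>S$, so $u=d_{i+1}(x,y)$ exceeds $t_0$. Also $u\ge d_H(x,y)$, and $e^{-3\lambda_iu}=\int_u^\infty3\lambda_ie^{-3\lambda_it}\,dt$. Hence
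\[
g_j(x)\le\int_{t_0}^\infty3\lambda_ie^{-3\lambda_it}\max_{y:\,d_H(x,y)\le t}\pi^i_j(y)\,dt.
\]
Sum over these $j$, use \eqref{eq:ball}, and divide by the denominator. The mass in (b) is at most $6\exp(\cE_i-\lambda_it_0)$. By \eqref{eq:budget}, $\lambda_it_0\ge4\cE_i$, so this is at most $6e^{-3}<1/2$. When $i=I-1$ we have $\lambda_it_0\ge4\cE_i+\log(1/\beta)$, and the mass is at most $\beta$.
\end{proof}

\subsection{From Distributions to Scores}\label{sec:scores}
Let $\cU$ be an $\eta/4$-net of the ball of radius $B$ about $0$, with $\log|\cU|\le Cd\Lambda$. Round every sample to a nearest point of $\cU$. Under an admissible law, rounding moves a sample by more than $\eta/4$ with probability at most $\tau/16$. This is our only use of condition (4). We identify a rounded dataset $x\in\cU^n$ with its counting measure, and write $\omega_P$ for $n$ times the law of a rounded sample from $P$.

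\begin{lemma}\label{lem:cover}
Let $D=Cdv\Lambda$ with $C$ large enough. For $t>0$ and $\gamma\in(0,1]$, every Hamming ball of radius $t$ in $\cU^n$ is a union of at most $\exp(D/\gamma^2)$ sets of $\|\cdot\|_A$-diameter at most $2\gamma t$.
\end{lemma}
\begin{proof}
If $d_H(x,y)\le t$, then $y=x+t(\mu-\nu)$ for probability measures $\mu,\nu$ on $\cU$. Indeed, take the inserted points and the deleted points, and pad both with a common point mass. By \eqref{eq:vc}, each of $\mu,\nu$ is within $\gamma/2$ of an empirical law on $m=O(v/\gamma^2)$ points. Group the datasets $y$ by this pair of empirical laws. There are at most $|\cU|^{2m}$ groups.
\end{proof}

\begin{lemma}\label{lem:quant}
If $P,P'\in\cP$ and $\|\omega_P-\omega_{P'}\|_A\le n\tau/4$, then $\qd(P,P';A)\le\eta$.
\end{lemma}
\begin{proof}
Fix $\theta\in A$. Let $\Psi,\Psi'$ be the two marginal distribution functions and let $Q=Q_P(\theta)$. Passing through the rounded laws gives $\Psi(t)\le\Psi'(t+\eta/2)+3\tau/8$ for all $t$, and the same with $\Psi,\Psi'$ exchanged. By condition (3), $\Psi(Q+\eta/2)\ge q+\tau/2$ and $\Psi(Q-\eta/2)\le q-\tau/2$. Therefore $\Psi'(Q-\eta)<q<\Psi'(Q+\eta)$.
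\end{proof}

\para{The estimator.} Let $\rho$ be a pseudometric on the nonnegative measures of mass $n$ on $\cU$, with $\rho(\omega,\omega')\le\|\omega-\omega'\|_A$. In particular $\rho\le d_H$ on datasets. Let $(\cP_j)$ be a possibly infinite family of nonempty classes covering $\cP$. Define the $1$-Lipschitz scores
\[
s_j(x)=\inf_{P'\in\cP_j}\rho(x,\omega_{P'}).
\]
The family can be \emph{thinned} before any data are seen. Suppose that $\cU^n$ is a union of $N'$ sets of $\rho$-diameter at most $n\tau/64$. Pick a dataset in each set, and keep one index whose score there is within $n\tau/64$ of the infimum. At most $N'$ indices remain, and the best score at any $x$ increases by at most $3n\tau/64$. We thin whenever this reduces the number of indices.

The estimator applies Proposition~\ref{prop:select} to the rounded sample $x$, with failure probability $\beta/2$ and
\begin{equation}\label{eq:S}
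S=\frac{n\tau}{32(I+1)}.
\end{equation}
It is $\eps$-DP on all of $(\RR^d)^n$, since rounding acts on each sample separately. If $n\ge C(v+\log(1/\beta))/\tau^2$, then \eqref{eq:vc} gives $\rho(x,\omega_P)\le n\tau/16$ with probability at least $1-\beta/2$. So with probability at least $1-\beta$ we also have $s_J(x)\le n\tau(\frac1{16}+\frac3{64}+\frac1{16})<\frac{3}{16}n\tau$, and then
\begin{equation}\label{eq:guarantee}
\text{some }P'\in\cP_J\text{ satisfies }\rho(\omega_P,\omega_{P'})\le n\tau/4.
\end{equation}

\subsection{Putting it Together}
\begin{proposition}\label{prop:class}
Let $\cP$ be covered by $N\le\infty$ classes, let $A\subseteq\Sph$, and let $D$ be as in Lemma~\ref{lem:cover}. Suppose that
\[
n\ge C\Big(\frac{v+\log(1/\beta)}{\tau^2}+\frac{\Lambda^3\min\{\log 2N,\ \sqrt{D\log 2N},\ D/\tau\}+\log(1/\beta)}{\eps\tau}\Big).
\]
Then there is an $\eps$-DP algorithm which, given $n$ samples from $P\in\cP$, returns with probability at least $1-\beta$ a class containing some $P'$ with $\qd(P,P';A)\le\eta$.
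\end{proposition}
\begin{proof}
Take $\rho(\omega,\omega')=\|\omega-\omega'\|_A$. By \eqref{eq:guarantee} and Lemma~\ref{lem:quant}, it suffices to verify the hypotheses of Proposition~\ref{prop:select}. Lemma~\ref{lem:cover} with $t=n$ and $\gamma=\tau/128$ lets us thin the family so that $\cE:=\log(2N)\le CD/\tau^2$.

If $\cE\le D$, take $I=0$. Otherwise put
\[
\gamma_0=\sqrt{D/\cE},\qquad\gamma_i=\min\{1,\,2^{2^i-1}\gamma_0\},\qquad\cE_i=D/\gamma_i^2,
\]
and let $I$ be the first index with $\gamma_I=1$. Lemma~\ref{lem:cover} supplies the required covers. We have $\gamma_0\cE=\sqrt{D\cE}$. For $i<I$ we have $\gamma_{i+1}\le2\gamma_i^2/\gamma_0$, so $\gamma_{i+1}\cE_i\le2\sqrt{D\cE}$. Finally $2^I\le2+\log_2(\cE/D)\le C\Lambda$, so $(I+1)6^I\le2\cdot8^I\le C\Lambda^3$. In both cases the assumption on $n$ gives \eqref{eq:budget} for the value \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
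By Lemma~\ref{lem:range} with $m=\lceil3R_{\max}/\eta\rceil$, the set $\{f(F(P)):P\in\cP\}$ has diameter at most $2\alpha R_{\max}/\eta$. By the usual volume bound, it is covered by $N\le(1+8R_{\max}/\eta)^M$ balls of radius $\alpha/2$. Their preimages cover $\cP$, and $\log 2N\le CM\Lambda$.

Apply Proposition~\ref{prop:class} with $A=\Sph$, so that $D=Cd^2\Lambda$, and output the center of the selected ball. The error is at most $\alpha/2+K\eta^h\le\alpha$.
\end{proof}

\section{The Upper Bound in Fixed Dimension}\label{sec:fixed}
Halfspaces form a $d$-parameter family, but those tangent to a convex body form a $(d-1)$-parameter family. We exploit this with a weaker pseudometric. In this section constants may depend on the quantities fixed in Theorem~\ref{thm:fixed}.

Write $\eta_0$ for the resolution in that theorem, and run the estimator of Section~\ref{sec:scores} with $A=\Sph$, $\eta=\eta_0R_{\min}/(8R_{\max})$ and $\tau=L\eta$. This changes $b_*$, $n_*$ and $\Lambda$ by constant factors. For small $\eta_0$, the tail probability is still at most $\tau/16$.

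\subsection{The Depth Pseudometric}
For a nonnegative measure $\omega$ on $\cU$, let $\dep_\omega(z)$ be the least mass of a closed halfspace containing $z$. Let $\chi$ be the projection of $\RR$ onto the interval $[(1-q)n,(1-q+\tau)n]$. Define
\[
\rho(\omega,\omega')=\sup_z|\chi(\dep_\omega(z))-\chi(\dep_{\omega'}(z))|\le\|\omega-\omega'\|_{\Sph}.
\]

\begin{lemma}\label{lem:depth}
If $P,P'\in\cP$ and $\rho(\omega_P,\omega_{P'})\le n\tau/4$, then $\dH(F(P),F(P'))<\eta_0/2$.
\end{lemma}
\begin{proof}
Move $z\in F(P)$ a fraction $\eta/R_{\min}$ of the way to the center of the inner ball of $F(P)$, and call the result $z'$. Then $\|z-z'\|_2\le2\eta R_{\max}/R_{\min}$, and $\ip{z'}\theta\le Q_P(\theta)-\eta$ for all $\theta$. Allowing for rounding, condition (3) gives $\dep_{\omega_P}(z')\ge(1-q+11\tau/16)n$. Hence $\dep_{\omega_{P'}}(z')\ge(1-q+7\tau/16)n$.

Undoing the rounding gives $\ip{z'}\theta\le Q_{P'}(\theta)+\eta/4$ for all $\theta$. The dilation argument of Lemma~\ref{lem:haus} puts $z'$ within $\eta R_{\max}/(2R_{\min})$ of $F(P')$. So $z$ is within $5\eta_0/16$ of $F(P')$. Now exchange $P$ and $P'$.
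\end{proof}

\subsection{Covering Hamming Balls}
We use the zone theorem of \cite{APS}: the boundary of a convex set meets $O(m^{d-1}\log m)$ cells of an arrangement of $m\ge2$ hyperplanes in $\RR^d$.

For a nonempty compact convex set $T$, call $\{\ip z\theta\ge h_T(\theta)\}$ and $\{\ip z\theta>h_T(\theta)\}$ its \emph{tangent halfspaces}. They cut out $O(m^{d-1}\log m)$ subsets of any $m$ points. To see this, rescale $\theta$ so that one coordinate is $\pm1$. In each of these $2d$ charts, a point $z$ defines the hyperplane $\{(\theta,t):t=\ip z\theta\}$ in $\RR^d$. For small enough $\epsilon>0$, distinct subsets correspond to distinct cells met by the graph of one of the convex functions $h_T\pm\epsilon$.

The next proof also uses an entropy potential, as in private multiplicative weights \cite{HR}.

\begin{lemma}\label{lem:cover2}
Let $t>0$, $\gamma\in[\tau/128,1]$ and $R=2+2n\tau/(\gamma t)$. Every Hamming ball of radius $t$ is a union of at most $\exp(\Lambda^CR^{1/d}\gamma^{-2+2/d})$ sets of $\rho$-diameter at most $2\gamma t$.
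\end{lemma}
\begin{proof}
Put $\delta=(R\gamma^2)^{1/d}\ge\gamma$. If $\delta>1$, the claim follows from Lemma~\ref{lem:cover}, so assume $\delta\le1$. Let $x$ be the center of the ball, and write a dataset in the ball as $y=x+t(\mu-\nu)$, as before. We encode $y$ by a short list, from which one can decode a measure $\omega$ with $\rho(y,\omega)\le\gamma t$.

\emph{Step 1: the halfspaces that matter.} Let $u=\gamma t/2$. Choose at most $R$ levels in $[(1-q)n,(1-q+\tau)n]$, including both endpoints, with gaps at most $u$. For a level $l$, the region $T_l=\{\dep_y\ge l\}$ is the intersection of the convex hulls of the sets $U\subseteq\cU$ with $y(\cU\setminus U)<l$. Its complement is therefore a finite union of open halfspaces of $y$-mass below $l$.

If $T_l$ is empty, then by Helly's theorem at most $d+1$ of these halfspaces cover $\RR^d$. Put them in a family $\cH$. If $T_l$ is nonempty, put all its tangent halfspaces in $\cH$. In both cases, every $z\notin T_l$ lies in an open member of $\cH$ of $y$-mass below $l$. In the second case this is seen by following a segment from $T_l$ to $z$ and taking the first halfspace of the finite union that it enters.

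Suppose that $\omega\ge0$ and that $|\omega(H)-y(H)|\le u$ for all $H\in\cH$. Then $\dep_\omega<l+u$ outside $T_l$. A closed halfspace meeting $T_l$ contains a closed tangent halfspace, whose $y$-mass is at least $l$. So $\dep_\omega\ge l-u$ on $T_l$. As this holds at every level, $\rho(y,\omega)\le2u=\gamma t$.

\emph{Step 2: a net.} Let $\mathcal N\subseteq\cH$ be a maximal family whose distinct members satisfy $(\mu+\nu)(H\triangle H')>\delta$. Halfspaces cut out $e^{O(\Lambda)}$ subsets of $\cU$, so $\log|\mathcal N|=O(\Lambda)$. By a union bound, $O(\Lambda/\delta)$ samples from $(\mu+\nu)/2$ distinguish all members of $\mathcal N$ with positive probability. The count of tangent halfspaces above now gives $|\mathcal N|\le\Lambda^CR\delta^{1-d}$.

\emph{Step 3: the list.} Let $\xi=\gamma/12$. An entry of the list consists of a set $E\subseteq\cU$ and two closed intervals, from a fixed grid of mesh $\xi/2$, containing $\mu(E)$ and $\nu(E)$. The decoder considers the pairs $(\mu',\nu')$ of probability measures that satisfy the listed constraints and have $x+t(\mu'-\nu')\ge0$. This compact convex set contains $(\mu,\nu)$. The decoder takes the unique pair in it that maximizes the sum of the two Shannon entropies, and outputs $\omega=x+t(\mu'-\nu')$.

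Start by listing the members of $\mathcal N$. Then, as long as there is a set $E=H\setminus H'$ with $H,H'\in\cH$ and $(\mu+\nu)(E)\le\delta$ on which $\mu'$ or $\nu'$ errs by more than $\xi$, add it to the list.

At each addition, the new maximizer is feasible for the old problem. First-order optimality of the old maximizer shows that the entropy drops by at least the relative entropy of the new pair with respect to the old one. Let $a$ and $a'$ be the new and old masses of $E$ under the offending measure. Then $a\le2\delta$ and $|a-a'|\ge\xi/2$. So the relative entropy is at least $(\sqrt a-\sqrt{a'})^2\ge c\gamma^2/\delta$. The entropy stays in $[0,2\log|\cU|]$, so there are $O(\Lambda\delta/\gamma^2)$ additions.

When the process stops, take $H\in\cH$ and choose $H'\in\mathcal N$ with $(\mu+\nu)(H\triangle H')\le\delta$. Since $\mathbf 1_H=\mathbf 1_{H'}+\mathbf 1_{H\setminus H'}-\mathbf 1_{H'\setminus H}$, we get $|\omega(H)-y(H)|\le6\xi t=u$. Thus Step 1 applies.

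Each entry has $e^{O(\Lambda)}$ possible values. The length of the list is at most $\Lambda^C(R\delta^{1-d}+\delta/\gamma^2)=2\Lambda^CR^{1/d}\gamma^{-2+2/d}$. Grouping the datasets by their lists proves the lemma.
\end{proof}

\subsection{Putting it Together}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:fixed}]
We use the smaller of two covers of $\cP$. The first is by the value of $f$, as in the proof of Theorem~\ref{thm:main}, and has $\exp(O(M\Lambda))$ classes. The second is by classes whose floating bodies form a set of Hausdorff diameter at most $\eta_0/2$. For this cover we output $f(F(P''))$ for a fixed member $P''$ of the selected class. By Bronshtein's theorem \cite{Bro}, the convex bodies in a fixed ball can be covered by $\exp(O(\eta^{-(d-1)/2}))$ sets of this diameter. With either cover, \eqref{eq:guarantee}, Lemma~\ref{lem:depth} and Lemma~\ref{lem:range} with $m=1$ give error at most $\alpha$.

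Lemma~\ref{lem:cover2} with $t=n$ and $\gamma=\tau/128$ lets us thin to $\exp(\Lambda^C\tau^{-2+2/d})$ classes. Altogether $\log 2N\le\Lambda^Cb_*^{d-1}$.

Put $\gamma_0=b_*^{-d/2}\in[\tau,1]$, so that $\gamma_0\log 2N\le\Lambda^Cb_*^{d/2-1}$. Write $\gamma_i=\gamma_0a_i$ with $a_0=1$. Both schedules below have $I=O(\Lambda)$. By \eqref{eq:S}, for $t\ge S/\gamma_{i+1}$ Lemma~\ref{lem:cover2} applies at scale $\gamma_i$ with $R\le C\Lambda a_{i+1}/a_i$. We may thus choose $\cE_i$ with
\[
\gamma_{i+1}\cE_i\le\Lambda^C\,b_*^{d/2-1}\,a_{i+1}^{1+1/d}\,a_i^{-2+1/d}.
\]
For $d\ge3$ let $a_{i+1}=\min\{1/\gamma_0,\,2a_i^{5/4}\}$. Since $\frac54(1+\frac1d)\le2-\frac1d$, the product of the last two factors is at most $4$. Also $I=O(\log\Lambda)$. For $d=2$ let $a_{i+1}=\min\{1/\gamma_0,\,e^{\sqrt\Lambda}a_i\}$. That product is then at most $e^{2\sqrt\Lambda}$, and $I\le1+\sqrt\Lambda$. In both cases the stated sample size gives \eqref{eq:budget}.
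\end{proof}

\section{The Lower Bounds}\label{sec:lower}
Assume \eqref{eq:std}, so that $\tau\le\eta$. Constants may now depend on $q$ and $h$. Let $G$ be the standard Gaussian law on $\RR^d$.

\subsection{From Codes to Floating Bodies}
\begin{definition}
Let $\gamma>0$ and $\Gamma\ge1$. Laws $V_1,\dots,V_N$ on $\RR^d$, with $N\ge2$, form a $(\gamma,\Gamma)$-\emph{code} if
\begin{enumerate}
\item their one-dimensional marginals have densities at most $1$, and $\EE_{V_i}\|X\|_2^2\le d\Gamma$;
\item the functions $Z_i(\theta)=V_i(\ip X\theta>0)-\frac12$ are $\Gamma\gamma$-Lipschitz on $\Sph$;
\item $\|Z_i-Z_j\|_\infty\ge\gamma$ for $i\ne j$.
\end{enumerate}
The code is \emph{usable} if $\tau\le c_0\gamma$ and $\eta\le c_0/\Gamma^2$, where $c_0=c_0(q,h)$ is small enough.
\end{definition}

Given a usable code, set
\[
\Delta=72\cdot24^{1/h}\eta,\qquad\lambda=\frac L{\Phi'(3z_q)},\qquad p_0=2(1-\lambda)(1-q),\qquad s=\frac{2\Delta\lambda\Phi'(z_q)}{\gamma p_0}\le\frac{C\tau}\gamma\le1.
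\]
Let $U$ be uniform on the ball of radius $z_q/4$ about $0$, and let a tilde denote dilation by $\tau^{-2}$. Define
\begin{equation}\label{eq:hard}
P_i=\lambda G+(1-\lambda)(2q-1)U+p_0\big((1-s)\tilde G+s\tilde V_i\big).
\end{equation}

\begin{lemma}\label{lem:embed}
The laws $P_i$ are admissible, and $\dH(F(P_i),F(P_j))\ge\Delta$ for $i\ne j$. For any $y_1,\dots,y_N\in\RR^M$ of norm at most $6\alpha$, some query satisfies $f(F(P_i))=y_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\zeta=2\Delta\Gamma$ and $Q_i^*=z_q+(2\Delta/\gamma)Z_i$. This function is $\zeta$-Lipschitz. Since $Z_i$ is odd, $|Q_i^*-z_q|\le\zeta$. By taking $c_0$ small we make $\zeta$ and $\zeta^2/\Delta$ as small as we wish.

For $t\in[z_q/2,2z_q]$, the bound on the marginal densities gives
\[
P_i(\ip X\theta\le t)=q+\lambda(\Phi(t)-q)-p_0sZ_i(\theta)+O(\tau^2).
\]
Here $\tau^2/\lambda=O(\zeta^2)$ and $p_0s|Z_i|/\lambda=O(\zeta)$. So the quantile lies in this interval, and expanding $\Phi$ at $z_q$ gives $Q_{P_i}=Q_i^*+O(\zeta^2)$.

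Next we compare $Q_i^*$ with the support function. Fix $u\in\Sph$ and let $\varrho=Q_i^*(u)-C'\zeta^2\ge z_q/2$. For $\theta\in\Sph$ and $\delta=\|u-\theta\|_2$,
\[
\ip{\varrho u}\theta=\varrho(1-\delta^2/2)\le Q_i^*(\theta)+\zeta\delta-z_q\delta^2/4-C'\zeta^2\le Q_i^*(\theta)-(C'-1/z_q)\zeta^2.
\]
For a large constant $C'$ this is at most $Q_{P_i}(\theta)$, so $\varrho u\in F(P_i)$. Since also $h_{F(P_i)}\le Q_{P_i}$, we obtain $|h_{F(P_i)}-Q_i^*|\le C\zeta^2\le\Delta/2$. The functions $Q_i^*$ are $2\Delta$-separated, so the bodies are $\Delta$-separated.

Conditions (1) and (2) of Definition~\ref{def:adm} hold because the quantiles lie in $[z_q/2,2z_q]$. The component $\lambda G$ gives (3). Condition (4) follows from Markov's inequality and $\EE_{P_i}\|X\|_2^2\le Cd\tau^{-5}$.

Finally, define $f(F)=\sum_iy_i\,\big(1-2\dH(F,F(P_i))/\Delta\big)_+$. At most one term is nonzero at each $F$, so
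\[
\|f(F)-f(F')\|\le12\alpha\min\{1,2\dH(F,F')/\Delta\}\le12\alpha\,(2\dH(F,F')/\Delta)^h.
\]
For the pairs in Definition~\ref{def:holder}, Lemma~\ref{lem:haus} gives $\dH\le36\qd$. Since $\eta$ is small, $\alpha=2K\eta^h$. The right side is therefore at most $K\qd^h$.
\end{proof}

\begin{lemma}\label{lem:pack}
If there is a usable $(\gamma,\Gamma)$-code of size $N$, then some query requires
\[
n\ge\frac{c\gamma}{\eps\tau}\big(\min\{M,\log N\}+\log(1/\beta)\big).
\]
\end{lemma}
\begin{proof}
By a volume comparison, the ball of radius $6\alpha$ in $\RR^M$ contains $2^M$ points at mutual distances at least $3\alpha$. Keep $N'=\min\{N,2^M\}$ of the laws $P_i$, and assign them distinct such points by Lemma~\ref{lem:embed}. The events $E_i$ that the output is within $\alpha$ of $y_i$ are disjoint.

The laws \eqref{eq:hard} are within $s$ of each other in total variation. So samples from $P_i$ and $P_1$ can be coupled to differ in at most $10sn$ positions with probability at least $0.9$. By accuracy and privacy, $E_i$ has probability at least $0.8e^{-10\eps sn}$ under $P_1$. Hence $0.8e^{-10\eps sn}\le\min\{1/N',\beta\}$, which gives the claim.
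\end{proof}

We use the Gilbert--Varshamov bound in the following form.
\begin{itemize}
\item[(GV)] If $m\ge16$, any set containing half of $\{\pm1\}^m$ has at least $e^{m/16}$ elements that pairwise differ in at least $m/4$ coordinates.
\end{itemize}
This follows by greedy selection, since a Hamming ball of radius $m/4$ has density at most $e^{-m/8}$.

\subsection{A Code in High Dimension}
The construction has about $d$ blocks of $k$ atoms, and each atom carries about $d$ bits. One direction tests all blocks at once, using separate coordinates for each. Block constructions of this kind appear in \cite{BUV}, and a related Fourier argument is used for subspace sketches in \cite{LWW}.

\begin{lemma}\label{lem:code}
Let $d\ge64$, $k\ge1$ and $w\ge2k^{8/d}\log_2(4k)$ be integers. There is a $\big(c/(w\sqrt k),\,Cw^5\big)$-code with $N\ge3$ and $\log N\ge cd^2k/w$. All its members are mixtures of one fixed family of at most $e^{Cdw}$ laws.
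\end{lemma}
\begin{proof}
Put
\[
\ell=\min\{\lceil\log_2 2k\rceil,\lfloor d/4\rfloor\},\quad b=\lceil k^{1/\ell}\rceil,\quad m=\Big\lfloor\frac d{2\ell+2}\Big\rfloor,\quad d'=\lfloor d/4\rfloor.
\]
Then $b\ell\le w$, $\log k\le w$, $m\ge d/(8w)$ and $m(\ell+1)+d'<d$. Split the coordinates into $m$ blocks of size $\ell+1$, a group of size $d'$, and a nonempty remainder. Fix a set $\mathcal I\subseteq\{0,\dots,b-1\}^\ell$ of size $k$. For $j\in[m]$, $v\in\mathcal I$ and $y\in\{\pm1\}^{d'}$, define the atom
\[
a(j,v,y)=\big(30w\sqrt m\;e_j\otimes(1,v),\ 2y,\ 0\big)\in\RR^d.
\]
There are at most $e^{Cdw}$ atoms, each of squared norm at most $Cdw^4$.

For an array $Y=(Y_{j,v})$ of sign vectors, let $\mu_Y$ be uniform on the $mk$ atoms $a(j,v,Y_{j,v})$. Let $\bar\mu$ be uniform on all atoms, and let $\bar\mu^-$ be its reflection through $0$. Define $V_Y=\frac12(\mu_Y+\bar\mu^-)*G$. These laws satisfy the first property of a code and the last assertion of the lemma. Moreover,
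\[
Z_Y(\theta)=\frac12\int\Phi(\ip a\theta)\,d(\mu_Y-\bar\mu)(a).
\]
We extend $Z_Y$ to the unit ball by this formula.

\emph{Step 1: for at least half of all arrays, $Z_Y$ is $Cw^4/\sqrt k$-Lipschitz.} Take $Y$ uniformly at random, so that $\EE\mu_Y=\bar\mu$. Let $\bar a_{j,v}$ be the block part of an atom. Since $\|(1,v)\|_2\le w$, every unit vector $e$ satisfies
\begin{equation}\label{eq:moment}
\frac1{mk}\sum_{j,v}\ip{\bar a_{j,v}}e^2\le900w^4.
\end{equation}
With probability at least $3/4$, the $mk\times d'$ sign matrix $Y$ has operator norm at most $C(\sqrt{mk}+\sqrt{d'})\le C\sqrt{mkw}$ \cite[Theorem 4.4.5]{Ver}. The second moment matrices of $\mu_Y$ and $\bar\mu$ then have operator norm at most $Cw^4$. So does the Hessian of $Z_Y$, at every point.

For fixed $\theta$ and $e$, the quantity $2\ip{\nabla Z_Y(\theta)}e$ is the centered average of the $mk$ independent variables $\Phi'(\ip a\theta)\ip ae$. Their subgaussian norms are at most $C(|\ip{\bar a_{j,v}}e|+1)$. By \eqref{eq:moment} and Hoeffding's inequality \cite[Theorem 2.6.2]{Ver}, its absolute value exceeds $t$ with probability at most $2\exp(-cmkt^2/w^4)$.

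Take a union bound over $e$ in a $1/2$-net of the sphere and $\theta$ in a $k^{-1/2}$-net of the ball. There are at most $e^{Cdw}$ pairs. So with probability at least $3/4$, $\|\nabla Z_Y\|_2\le Cw^3/\sqrt k$ on the second net. The Hessian bound extends this to $\|\nabla Z_Y\|_2\le Cw^4/\sqrt k$ on the whole ball.

\emph{Step 2: separation.} Suppose that $Y$ and $Y'$ differ in at least a quarter of their $mkd'$ entries. For some coordinate $p\in[d']$, the numbers $\xi_{j,v}=(Y_{j,v,p}-Y'_{j,v,p})/2\in\{0,\pm1\}$ satisfy $\sum_j\|\xi_j\|_2^2\ge mk/4$. Since $\|\xi_j\|_2\le\sqrt k$, we get $\sum_j\|\xi_j\|_2\ge m\sqrt k/4$.

By Parseval's identity on $\mathbb Z_b^\ell$, for each $j$ there is $u_j\in\frac{2\pi}b\{0,\dots,b-1\}^\ell$ with
\[
\Big|\sum_v\xi_{j,v}e^{\mathrm i\ip{u_j}v}\Big|\ge\|\xi_j\|_2.
\]
Let $T=4\pi w$. For any $t_1,\dots,t_m\in[-T,T]$, the vector with blocks $(t_j,u_j)/(30w\sqrt m)$ and second part $e_p/2$ has norm below $1$. Complete it to a unit vector $\theta$ using the remaining coordinates. Then $\ip{a(j,v,y)}\theta=t_j+\ip{u_j}v+y_p$. With $\psi(t)=\Phi(t+1)-\Phi(t-1)$, this gives
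\[
Z_Y(\theta)-Z_{Y'}(\theta)=\frac1{2mk}\sum_jg_j(t_j),\qquad g_j(t)=\sum_v\xi_{j,v}\,\psi(t+\ip{u_j}v).
\]
We have $\int\psi(t)e^{-\mathrm it}dt=2e^{-1/2}\sin1>1$. Therefore $|\int g_j(t)e^{-\mathrm it}dt|\ge\|\xi_j\|_2$. Since $0\le\ip{u_j}v\le2\pi w$ and $k\le e^w$, the part of this integral outside $[-T,T]$ is at most
\[
\sqrt k\,\|\xi_j\|_2\int_{|t|>2\pi w}\psi(t)\,dt\le4e^{w/2}e^{-(2\pi w-1)^2/2}\|\xi_j\|_2\le\tfrac12\|\xi_j\|_2.
\]
Because $\int_{-T}^Te^{-\mathrm it}dt=0$, the part inside $[-T,T]$ is at most $T$ times the oscillation of $g_j$ on that interval. This oscillation is thus at least $\|\xi_j\|_2/(2T)$. The variables $t_j$ can be chosen independently, so the oscillations add. It follows that
\[
\|Z_Y-Z_{Y'}\|_\infty\ge\frac12\cdot\frac1{2mk}\cdot\frac{m\sqrt k}{8T}=\frac1{128\pi w\sqrt k}.
\]
Applying (GV) to the arrays from Step 1 gives a code with $\log N\ge mkd'/16\ge\max\{1,cd^2k/w\}$.
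\end{proof}

\subsection{A Code in Fixed Dimension}
\begin{lemma}\label{lem:code2}
Fix $d\ge2$, and let constants depend on $d$. For every large enough integer $b$ there is a $\big(cb^{-d/2}/\sqrt{\log b},\ Cb\sqrt{\log b}\big)$-code with $\log N\ge cb^{d-1}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the uniform law on $\Sph$, and let $\mathcal T\phi(\theta)=\int_{\ip x\theta>0}\phi\,d\sigma$ be the hemispherical transform. It multiplies spherical harmonics of odd degree $j$ by a number of absolute value $\asymp j^{-d/2}$ \cite[Section 3.4]{Gro}. Let $Y_1,\dots,Y_k$ be the union of orthonormal bases of the harmonics of each odd degree in $[b,2b]$. Then $k\asymp b^{d-1}$ and $\sum_iY_i^2\equiv k$.

For signs $\epsilon_i$, let $\phi_\epsilon=k^{-1/2}\sum_i\epsilon_iY_i$. By Bernstein's inequality on great circles, a polynomial $\phi$ of degree at most $2b$ is $4b\|\phi\|_\infty$-Lipschitz on the sphere. So $\|\phi\|_\infty$ is at most twice the maximum of $|\phi|$ on a $1/(8b)$-net. Hoeffding's inequality and a union bound show that at least half of all sign vectors satisfy
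\[
\|\phi_\epsilon\|_\infty\le C_0\sqrt{\log b},\qquad\|\mathcal T\phi_\epsilon\|_\infty\le Cb^{-d/2}\sqrt{\log b}.
\]
Apply (GV) to these sign vectors. Let $V_\epsilon$ have density $1+\phi_\epsilon(x/\|x\|_2)/(C_0\sqrt{\log b})\in[0,2]$ with respect to $G$. The first property of a code is immediate. The function $Z_\epsilon=\mathcal T\phi_\epsilon/(C_0\sqrt{\log b})$ is $Cb^{1-d/2}$-Lipschitz, again by Bernstein's inequality. Distinct selected vectors have $\|\phi_\epsilon-\phi_{\epsilon'}\|_{L_2(\sigma)}\ge1$. Hence $\|Z_\epsilon-Z_{\epsilon'}\|_\infty\ge\|Z_\epsilon-Z_{\epsilon'}\|_{L_2(\sigma)}\ge cb^{-d/2}/\sqrt{\log b}$.
\end{proof}

\subsection{Putting it Together}
In each theorem it suffices to give a query for each term separately, and then to take the query for the largest term.

\para{The terms involving $\beta$.} The laws $V_1=G$ and $V_2=N(e_1,I_d)$ form a $(1/3,3)$-code, which is usable for small $\eta$. Lemma~\ref{lem:pack} gives $n\ge c\log(1/\beta)/(\eps\tau)$. By data processing,
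\[
\mathrm{KL}(P_2\|P_1)\le\chi^2\big((1-s)G+sV_2\,\|\,G\big)=(e-1)s^2\le C\tau^2.
\]
An algorithm answering the same query distinguishes $P_1$ from $P_2$. The Bretagnolle--Huber inequality gives $2\beta\ge\frac12e^{-Cn\tau^2}$, so $n\ge c\log(1/\beta)/\tau^2$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The hypothesis gives $\tau\le\eta\le w^{-10}\le\tau^{160/d}$, so $d\ge160$. Let $k_*=\lfloor c_1/(\tau w)^2\rfloor$ for a small constant $c_1$. If the constant $c$ of the theorem is small enough, then $1\le k_*\le\tau^{-2}$, and Lemma~\ref{lem:code} gives a usable code for each $k\le k_*$.

Take $k=\min\{k_*,\lceil M/d^2\rceil\}$. Lemma~\ref{lem:pack} gives
\[
n\ge\frac{c\min\{M,d^2k\}}{\eps\tau w^2\sqrt k}\ge\frac{c\min\{M,\,d\sqrt M,\,d^2\sqrt{k_*}\}}{\eps\tau w^2}\ge\frac{c\min\{M,\,d\sqrt M,\,d^2/\tau\}}{\eps\tau w^3}.
\]

For the remaining term take $k=k_*$. The laws $P_i$ are mixtures of one fixed family of $m\le e^{Cdw}$ laws. Let $p_i$ be the distribution on $[m]^n$ of the mixture labels of $n$ samples from $P_i$. Averaging over random signs shows that some $\epsilon\in\{\pm1\}^N$ satisfies
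\[
\Big\|\sum_i\epsilon_ip_i\Big\|_1\le m^{n/2}\Big\|\sum_i\epsilon_ip_i\Big\|_2\le m^{n/2}\sqrt N.
\]
Fix $y\in\RR^M$ of norm $2\alpha$. By Lemma~\ref{lem:embed}, some query has $f(F(P_i))=\epsilon_iy$. An algorithm answering it recovers $\epsilon_i$ with probability at least $0.9$. Given the labels, the law of the sample does not depend on $i$. So the conditional expectation of the guessed sign is a function $g:[m]^n\to[-1,1]$ with $\epsilon_i\ip g{p_i}\ge0.8$ for all $i$.

Summing over $i$ gives $0.8N\le m^{n/2}\sqrt N$. Since $N\ge3$,
\[
n\ge\frac{\log(0.64N)}{\log m}\ge\frac{cdk_*}{w^2}\ge\frac{cd}{\tau^2w^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:fixed}]
Let $b=\lfloor c_1b_*/\log(1/\tau)\rfloor$ for a small constant $c_1$. If $b$ is too small for Lemma~\ref{lem:code2}, then $b_*=O(\log(1/\tau))$, and the terms involving $\beta$ already prove the claim. Otherwise the code of that lemma is usable, because $b_*\le\tau^{-2/d}$ and $b_*\le\eta^{-1/2}$. Since $M\ge b^{d-1}$, Lemma~\ref{lem:pack} gives
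\[
n\ge\frac{c\,b^{d/2-1}}{\eps\tau\sqrt{\log b}}\ge\frac{b_*^{d/2-1}}{\eps\tau\log^C(1/\tau)}.\qedhere
\]
\end{proof}

\end{document}
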